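# A short barrier proof of convergence of the Ricci flow to Taub–NUT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Giovanni proved that a class of $U(2)$-invariant Ricci flows on $\mathbb R^4$, with bounded Hopf fibre and opening faster than a paraboloid, converge to the Taub–NUT metric. We give a direct proof. The defect in the two first-order Taub–NUT equations, measured in the maximum norm, is a subsolution of a heat equation, and an explicit barrier forces it to zero. The proof includes long-time existence and needs no blow-up analysis or classification of ancient solutions. It also removes the curvature decay and power-law hypotheses. The same barrier gives Di Giovanni's theorems on ancient solutions and on asymptotically flat data.

## 1. Introduction

Let $\sigma_1,\sigma_2,\sigma_3$ be the standard left-invariant orthonormal coframe of the unit sphere $S^3$, with $\sigma_3$ dual to the Hopf fibres. We consider smooth metrics on $\mathbb R^4$ of the form
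$$g=ds^2+b(s)^2(\sigma_1^2+\sigma_2^2)+c(s)^2\sigma_3^2, \tag{1}$$
where $s$ is the distance from the origin $o$. Call $g$ *admissible* if it is complete, has bounded curvature, and satisfies $c\le b$, $b_s\ge0$ and $c_s\ge0$. An example is the Ricci-flat Taub–NUT metric of mass $m>0$,
$$\frac V{16}\,dx^2+\frac{x^2V}{4}(\sigma_1^2+\sigma_2^2)+\frac1{m^2V}\,\sigma_3^2,\qquad V=1+\frac2{mx}.$$

We say that a flow $g(t)$ *converges* to a Ricci-flat metric $g_\infty$ if, for every sequence $t_i\to\infty$, the flows $(\mathbb R^4,g(t_i+t),o)$ converge to the static flow $g_\infty$ in the pointed Cheeger–Gromov sense.

### Previous work

The main theorem of Di Giovanni [DG1, Theorem 3] concerns admissible metrics that satisfy, for some $0\le k<1$,
$$0<\liminf_{s\to\infty}b^kb_s\le\limsup_{s\to\infty}b^kb_s<\infty,\qquad \sup b^2|\mathrm{Rm}|<\infty,\qquad \sup c=\frac1m<\infty. \tag{2}$$
It states that their Ricci flows converge to the Taub–NUT metric of mass $m$. Paraboloidal growth $b\sim\sqrt s$ cannot be allowed, because of a steady soliton found by Appleton [A1].

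The proof in [DG1] takes long-time existence from [DG2]. It then propagates the curvature decay, estimates second derivatives through their evolution equations, and proves an equivariant compactness theorem. It bounds the curvature by a blow-up argument that uses Perelman's theory of $\kappa$-solutions. Finally, it classifies the possible ancient limits. I know of no other proof. The later papers [Hu, KO] quote [DG1] for convergence to Taub–NUT.

### Results

**Theorem A.** *Let $g_0$ be admissible, with*
$$\sup c=\frac1m<\infty,\qquad \sup b_s<\infty,\qquad \lim_{s\to\infty}bb_s=\infty .$$
*Then its Ricci flow exists for all $t\ge0$, has uniformly bounded curvature, and converges to the Taub–NUT metric of mass $m$.*

This contains [DG1, Theorem 3]. Indeed, (2) gives $b\to\infty$ and $b_s\asymp b^{-k}$, so $b_s$ is bounded and $bb_s\to\infty$. Theorem A assumes neither curvature decay nor a power law.

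We also reprove the other two theorems of [DG1].

**Theorem B** ([DG1, Theorem 2]). *Let $g(t)$, $t\le0$, be an ancient Ricci flow of admissible metrics, with $|\mathrm{Rm}|$ and $c$ bounded on space-time. Suppose that $bb_s\ge c\,\varphi(b/c)$, where $\varphi:[1,\infty)\to(0,\infty)$ is continuous and tends to $\infty$. Then $g(t)$ is a static Taub–NUT metric.*

**Theorem C** ([DG1, Theorem 1]). *Let $g_0$ be admissible, with $|\mathrm{Rm}|=O(s^{-2-\gamma})$ for some $\gamma>0$. Then its Ricci flow exists for all $t\ge 0$.*

1. *If $\sup c=1/m<\infty$, the flow converges to Taub–NUT of mass $m$. In particular it is of Type II(b): $t\sup|\mathrm{Rm}|$ is unbounded.*
2. *If $c$ is unbounded, the flow is of Type III, with $|\mathrm{Rm}|\le C/(1+t)$, and it converges to the Euclidean metric.*

### Method and credit

The Taub–NUT equations are equivalent to the vanishing of one scale-invariant function $N$. The main new observation, Lemma 2, is that $N$ is a subsolution along every admissible flow, with a damping term determined by the slopes of $b$ and $c$. The second new ingredient is the barrier $\Theta$ of Section 4. We use it once to bound the damping from below and once to make $N$ decay. The curvature bound then follows by interpolation.

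Several auxiliary quantities come from earlier work. The functions $j$, $uv$ and $M$ below, and $c^{-\nu}-b^{-\nu}$ with $\nu=1/2$, appear in [DG1]. The use of first-order hyperkähler quantities there follows Appleton [A2]. In the rotationally symmetric case, Oliynyk and Woolgar [OW] estimated $b_s$ in terms of $b$ and $t$. No estimate from these papers is assumed here.

Besides the classical strong maximum principle, we use the following standard facts [Sh, CZ].

* A complete metric of bounded curvature has a unique maximal complete Ricci flow on $[0,T)$ with curvature bounded on compact time intervals. If $T<\infty$, the curvature is unbounded on $[0,T)$.
* (Shi's estimates.) If $|\mathrm{Rm}|\le S$ on $[t-\tau,t]$, then $|\nabla^k\mathrm{Rm}|\le C_kS(S+\tau^{-1})^{k/2}$ at time $t$.

The metrics (1) are those invariant under $U(2)$ and complex conjugation. By uniqueness, the flow preserves this form.

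## 2. The equations and the key inequality

Put
$$u=\frac cb,\qquad p=b_s,\qquad q=\frac{bc_s}{c}.$$
All three equal $1$ at $o$. The orthonormal frame dual to $ds,b\sigma_1,b\sigma_2,c\sigma_3$ is parallel along radial geodesics. In this frame, every curvature component is a constant multiple of one of
$$k_{01}=-\frac{b_{ss}}b,\quad k_{03}=-\frac{c_{ss}}c,\quad k_{12}=\frac{4-3u^2-p^2}{b^2},\quad k_{13}=\frac{u^2-pq}{b^2},\quad \frac{u(q-p)}{b^2}. \tag{3}$$

Suppose that $g$ is complete and $|\mathrm{Rm}|\le\kappa^2$. Then $|b_{ss}|\le\kappa^2b$ and $|c_{ss}|\le\kappa^2c$. Hence there are $s_0,C>0$, depending only on $\kappa$, such that
$$|b/s-1|+|u-1|+|p-1|+|q-1|\le Cs^2\le\tfrac12\qquad(s\le s_0). \tag{4}$$
Both $y=p/b$ and $y=q/b$ satisfy $|y_s+y^2|\le\kappa^2$ on the whole half-line. Riccati comparison therefore gives
$$|p|,\ |q|\le\kappa\coth(\kappa s)\,b\qquad(s>0). \tag{5}$$

Define
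$$z=p+u,\qquad j=z-2,\qquad v=q-u,\qquad N=\max(|j|,|v|).$$

**Lemma 1.** *A complete metric (1) with $u\le1$ and $N\equiv0$ is Euclidean, or is Taub–NUT of mass $1/\sup c$.*

*Proof.* We have $b_s=2-u$ and $c_s=u^2$, so $u_s=-2u(1-u)/b$. It follows that $(1-u)/c^2$ is a constant $m^2\ge0$. Thus
$$c_s=(1-m^2c^2)^2,\qquad c(0)=0,\qquad b=\frac{c}{1-m^2c^2}.$$
These equations determine the metric. The Euclidean metric solves them for $m=0$, and Taub–NUT of mass $m$ solves them for $m>0$. ∎

Along the Ricci flow, with $\partial_t$ taken at a fixed point of $\mathbb R^4$,
$$\partial_t\log b=-(k_{01}+k_{12}+k_{13}),\quad \partial_t\log c=-(k_{03}+2k_{13}),\quad [\partial_t,\partial_s]=(2k_{01}+k_{03})\partial_s .$$
On radial functions $\Delta=\partial_s^2+b^{-1}(2p+q)\partial_s$. We use the scale-invariant operators
$$D=b\,\partial_s,\qquad L_0=b^2(\partial_t-\Delta),\qquad L=L_0+2pD.$$
Both $L$ and $L_0$ obey the rules
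$$L(fh)=fLh+hLf-2\,Df\,Dh,\qquad L\phi(f)=\phi'(f)Lf-\phi''(f)(Df)^2 .$$
The flow equations become
$$L_0\log b=2u^2-4,\qquad L_0\log c=-2u^2,\qquad L_0\log u=4(1-u^2). \tag{6}$$
Since $D\log b=p$ and $D\log c=q$, they give
$$\begin{aligned}Lb&=b(2u^2-4+p^2), & L(b^2)&=b^2(4u^2-8),\\ Lc&=c(2pq-q^2-2u^2),\qquad & Lu&=u(4-4u^2-3p^2+4pq-q^2).\end{aligned} \tag{7}$$

The commutator formula gives $(\partial_t-\Delta)f_s=\partial_s(\partial_t-\Delta)f-b^{-2}(2p^2+q^2)f_s$, and hence
$$L(Df)=(D-2p)L_0f-(4-2u^2+p^2+q^2)Df.$$
Taking $f=\log b$ and $f=\log c$, we obtain
$$Lp=p(4-6u^2-p^2-q^2)+4u^2q,\qquad Lq=8u^2p-q(4+2u^2+p^2+q^2). \tag{8}$$
Adding $Lu$ to the first equation and subtracting it from the second yields
$$\begin{aligned}Lj&=z\,[-(z+2)j+v(2u-v)],\\ Lv&=2u(z+2)j-(4+2u^2+4up+p^2+q^2)\,v.\end{aligned} \tag{9}$$
Finally, let $M=u(2p+q)$, which is $c$ times the mean curvature of the orbits. The product rule gives
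$$(L+2qD)(cz)=cz\,(4-z^2-5u^2+4uq+2pq), \tag{10}$$
$$LM=2(p-q)DM+2(u^2-p^2)M+16up(1-u^2). \tag{11}$$

A differential inequality for a maximum of finitely many smooth functions will mean that, at each point, it holds for a function attaining the maximum there.

**Lemma 2 (key inequality).** *Suppose that $u\le1$ and $p,q\ge0$, and put $\mu=\min(p+u,\,p+q)$. Wherever $N>0$,*
$$LN\le-\tfrac12\mu^2N .$$

*Proof.* If $N=|v|$, then (9) and $|j|\le N$ give
$$L|v|\le-\big[4(1-u)+2up+p^2+q^2\big]N\le-\tfrac12(p+q)^2N .$$
If $N=|j|$, then $L|j|=z[-(z+2)N+X]$, where $X=\operatorname{sgn}(j)\,v(2u-v)$. There are three cases.

* If $j>0$, then $X\le2uv\le2N$. So $L|j|\le-z^2N$.
* If $j<0\le v$, then $X\le v^2\le N^2\le2N$, because $N=2-z$. Again $L|j|\le-z^2N$.
* If $j<0$ and $v<0$, then $X=|v|(3u-q)\le(3u-q)N$. Since $z+2-3u+q\ge p+q$, we get $L|j|\le-z(p+q)N$. ∎

## 3. Elementary bounds

From now on $g(t)$, $0\le t<T$, is the flow of an admissible metric $g_0$. We use the maximum principle in the following form.

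**Lemma 3.** *Let $[t_0,t']\subset[0,T)$, and let $\Omega$ be a relatively open invariant subset of $(\mathbb R^4\setminus\{o\})\times(t_0,t']$. Let $f$ be a maximum of finitely many smooth radial functions on $\Omega$. Assume that $f\le Ce^{Cs}$ and that $\limsup f\le0$ at each point of $\overline\Omega\setminus\Omega$. If, for some constant $a\ge 0$,*
$$Lf\le a(|p|+|q|)|Df|+ab^2f\quad\text{wherever } f>0,$$
*then $f\le0$. The same holds with $L_0$ in place of $L$.*

*Proof.* Multiplying $f$ by $e^{-at}$ removes the last term. Fix $\eta>0$. On the set $\{f\ge\eta\}$, the distance $s$ is bounded away from zero. By (5), on this set $\Delta s$ is bounded and $(\partial_t-\Delta)f\le a'|f_s|$ for some constant $a'$.

Choose $k$ with $|\partial_ts|\le ks$, and put $\Phi=\exp(\lambda e^{kt}s+\lambda't)$ with $\lambda>C$. For $\lambda'$ large, $(\partial_t-\Delta)\Phi>a'|\Phi_s|$ on $\{f\ge\eta\}$.

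If $f-\eta-\eta'\Phi$ were positive somewhere, with $\eta'>0$, it would attain a positive maximum in $\Omega$. At that point $f_s=\eta'\Phi_s$ and $(\partial_t-\Delta)f\ge\eta'(\partial_t-\Delta)\Phi>a'|f_s|$, a contradiction. Let $\eta'\to0$ and then $\eta\to0$. ∎

In every application below, the growth condition follows from (4) and (5).

**Lemma 4.**

(a) *Each $g(t)$ is admissible. Moreover, $\sup c$ does not increase and $\inf u$ does not decrease.*

(b) *We have $p,q\le2+b/\sqrt{t+t_*}$, where $t_*>0$ depends only on a curvature bound for $g_0$.*

(c) *We have $p\le\Lambda:=\max(3,\sup_{t=0}p)$.*

(d) *Suppose that $\Lambda<\infty$, and put $\nu=4/\Lambda^2$. For every $A\ge1$,*
$$c^{-\nu}\le Ab^{-\nu}+K_A,\qquad\text{where } K_A:=\sup_{t=0}\,(c^{-\nu}-Ab^{-\nu})_+ .$$
*Here $K_A\le K_1$, and $K_1$ is bounded in terms of a curvature bound for $g_0$.*

(e) *We have $M>0$ for $t>0$. At points where $M<2u^2$, we have $LM\ge2(p-q)DM$.*

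*Proof.* (a) By (6) and Lemma 3, the bound $u\le1$ is preserved. The claims about $\sup c$ and $\inf u$ then follow in the same way.

Let $f=\max(-p,-q)$. By (8), $Lf\le8f$ where $f>0$. On a compact time interval, $b$ is bounded away from zero on $\{f>0\}$. This follows from (4), the monotonicity of $b$ at $t=0$, and the boundedness of $\partial_t\log b$. Lemma 3 gives $f\le0$.

(b) By (8), $w=\max(p,q)$ satisfies $Lw\le w(4-w^2)$. By (7), $x=b/\sqrt{t+t_*}$ satisfies $Lx\ge-4x-x^3/2$. Where $w>2+x$, we therefore have
$$Lw\le-(2+x)(4x+x^2)\le Lx .$$
By (4) and (5), $w\le2+x$ at $t=0$ if $t_*$ is small. Apply Lemma 3 to $w-2-x$.

(c) Where $p>3$, (8) gives $Lp\le-15-3q^2+4q<0$.

(d) By (4), $c^{-\nu}-b^{-\nu}=O(s^{2-\nu})$ for $s\le s_0$. For $s\ge s_0$ it is at most $c(s_0)^{-\nu}$. This bounds $K_1$ and gives the boundary condition at $o$.

Put $\lambda=Au^\nu$ and $Q=c^{-\nu}-Ab^{-\nu}=c^{-\nu}(1-\lambda)$. Then $DQ=\nu c^{-\nu}(\lambda p-q)$. Where $Q>0$ we have $u\le\lambda<1$, so (6) gives
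$$\begin{aligned}L_0Q&=\nu c^{-\nu}\big[2u^2(1+\lambda)-4\lambda+\nu(\lambda p^2-q^2)\big]\\&\le\nu c^{-\nu}\lambda(1-\lambda)(\nu p^2-4)+\nu(\lambda p+q)DQ .\end{aligned}$$
The first term is nonpositive by (c). Apply Lemma 3 to $Q-K_A$.

(e) The last term in (11) is nonnegative. Since $M\ge0$ and $M=3$ at $o$, the strong maximum principle gives $M>0$ for $t>0$. If $M<2u^2$, then $p<u$, and the second claim follows from (11). ∎

## 4. The barrier

For $0\le\varepsilon\le1$ and $R\ge2$, define
$$\Theta=\Theta_{\varepsilon,R}=b^2\Big(\varepsilon+\frac{R}{R+b^2+8t}\Big).$$
The choice reflects the fact that $b^2+8t$ is constant on the shrinking cylinder $S^2\times\mathbb R^2$.

As a function of $\rho=b^2$ and $t$, $\Theta$ is increasing and concave in $\rho$, vanishes at $\rho=0$, and satisfies $\rho(\Theta_t-8\Theta_\rho)=-8\Theta$. Since $L\rho\ge-8\rho$ by (7), we get
$$L\Theta\ge-8\Theta,\qquad 0\le D\Theta\le2p\Theta,\qquad \frac{2b^2}{2+b^2+8t}\le\Theta\le2b^2 . \tag{12}$$

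Fix a time $t_1\in(0,T)$. We first show that a lower bound on $\mu$ makes $N$ decay.

**Lemma 5.** *Suppose that $\mu\ge\mu_0$ on $W=\{\Theta\le1,\ t\ge t_1\}$, where $0<\mu_0\le1$. Then*
$$N\le C\,\Theta^\delta\ \text{ on } W,\qquad \delta=\mu_0^2/16 .$$
*The constant $C$ depends only on $t_1$ and a curvature bound on $[0,t_1]$.*

*Proof.* By (12), $b^2\le2+8t$ on $W$. So $N$ is bounded on $W$ by Lemma 4(b). Together with (4) and (12), this gives $N\le Cb^2\le C'\Theta$ on $W\cap\{t=t_1\}$. Also $N=0$ at $o$. Hence, for large $C$, the function $f=N-C\Theta^\delta$ is nonpositive on the parabolic boundary of $\{0<\Theta<1,\ t>t_1\}$.

Lemma 2 gives $LN\le-8\delta N$. By (12) and concavity, $L\Theta^\delta\ge-8\delta\Theta^\delta$. Thus $Lf\le-8\delta f$ where $f>0$, and Lemma 3 applies. ∎

The next lemma supplies the lower bound on $\mu$. This is where the hypothesis $bb_s\to\infty$ is needed.

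**Lemma 6.** *Suppose that $g_0$ has $c\le1$, $\Lambda<\infty$ and $bp\to\infty$. For each $\varepsilon\in(0,1]$, choose $R(\varepsilon)\ge2$ such that*
$$(bp)^2\ge1/\varepsilon\quad\text{on }\{b^2\ge R(\varepsilon),\ t=0\},$$
*and put $\Theta_\varepsilon=\Theta_{\varepsilon,R(\varepsilon)}$. Then there is $\mu_0\in(0,1]$, independent of $\varepsilon$, such that $\mu\ge\mu_0$ on $\{\Theta_\varepsilon\le1,\ t\ge t_1\}$.*

*Proof.* *Step 1: a lower bound for $z$.* On $\{b\ge2\}$ we have $u\le\frac12$, and Lemma 4(d) gives $c\ge c_0:=(1+K_1)^{-1/\nu}$. Put $B=2c_0^{-4}$ and $Y=(cz)^{-2}$. We claim that
$$z^{-2}\le Y\le B(4+\Theta_\varepsilon)\qquad\text{on }\{b\ge2\}. \tag{13}$$
The first inequality holds because $c\le1$.

For the second, note that $z\ge u$ gives $Y\le Bb^2/2$. This proves it on $\{b=2\}$. It also proves it at $t=0$ where $b^2\le R(\varepsilon)$, since there $\Theta_\varepsilon\ge b^2/2$. At $t=0$ where $b^2\ge R(\varepsilon)$, we have $Y\le c_0^{-2}\varepsilon b^2\le B\Theta_\varepsilon$.

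By (10) and the chain rule,
$$(L+2qD)Y\le-2Y(4-z^2-5u^2)\le-(8-10u^2)Y+B .$$
Let $f=Y-B(4+\Theta_\varepsilon)$. Where $f>0$, (12) now gives
$$(L+2qD)f\le B\big(-32+40u^2+10u^2\Theta_\varepsilon+1\big)\le-B,$$
because $u^2\le\frac14$ and $u^2\Theta_\varepsilon\le2c^2\le2$. Lemma 3 proves (13).

*Step 2: the outer region.* Since $u\le1/b$ and $\Theta_\varepsilon\le\varepsilon b^2+R(\varepsilon)$, (13) implies
$$(u/z)^2\le B\varepsilon+B\,\frac{4+R(\varepsilon)}{b^2}.$$
Use this with the single value $\varepsilon=1/(8B)$. We obtain $b_0\ge2$ such that $u\le z/2$ on $\{b\ge b_0\}$ at all times. On this set, therefore, $p\ge z/2\ge u$. For every $\varepsilon$, (13) then gives
$$\mu\ge p\ge z/2\ge(20B)^{-1/2}\qquad\text{on }\{b\ge b_0,\ \Theta_\varepsilon\le1\}.$$

*Step 3: the inner region.* On $\{b\le b_0\}$, Lemma 4(d) gives $u\ge u_0:=(1+K_1b_0^\nu)^{-1/\nu}$. This set is compact at time $t_1$, because $b\to\infty$ initially and $\partial_t\log b$ is bounded on $[0,t_1]$. By Lemma 4(e), there is $\beta\in(0,2u_0^2]$ such that $M\ge\beta$ on it at time $t_1$.

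At all times, $M\ge2up\ge2u_0^2$ on $\{b=b_0\}$, and $M=3$ at $o$. By Lemma 4(e), we may apply Lemma 3 to $\beta-M$. Thus $M\ge\beta$ on $\{b\le b_0,\ t\ge t_1\}$, and there $\mu\ge\min(u_0,\beta/2)$. ∎

The constants $c_0,b_0,u_0$ depend only on $\Lambda$, a curvature bound for $g_0$, and the function $R(\cdot)$. The constant $\mu_0$ depends only on these and on $\beta$.

## 5. The curvature bound

Put $E=|u-1|+|p-1|+|q-1|$, so that $E\le2N+3(1-u)$. Theorem A needs only the case $r\equiv1$ of the next lemma.

**Lemma 7.** *Let $r(t)\equiv1$ or $r(t)=\sqrt{1+t}$. Suppose that, for some $\alpha\in(0,1]$,*
$$E\le C(b/r)^\alpha\qquad\text{on }\{b\le r/2,\ t\ge t_1\}.$$
*Then $T=\infty$ and $|\mathrm{Rm}|\le C'r^{-2}$.*

*Proof.* Fix $t\ge t_1$ and rescale so that $r(t)=1$. The hypothesis and Lemma 4(b) give $E\le C(b^\alpha+b)$ everywhere. Since $p\ge0$, and $p\ge\frac12$ where $b$ is small, we have $b\ge\min(s,1)/C$. So for $0<h\le1$,
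$$1/b\le C/h,\qquad E/b\le Ch^{\alpha-1}\qquad\text{on }\{s\ge h\}.$$

Write
$$k_{01}=-\partial_s\Big(\frac{p-1}b\Big)-\frac{p^2-p}{b^2},\qquad k_{03}=-\partial_s\Big(\frac{q-1}b\Big)-\frac{q^2-p}{b^2}.$$
Apart from these two derivative terms, each expression in (3) is $b^{-2}$ times a quadratic polynomial in $(u,p,q)$ that vanishes at $(1,1,1)$. Such terms are $O((E+E^2)/b^2)=O(h^{\alpha-2})$ on $\{s\ge h\}$. By the mean value theorem, each derivative term is $O(h^{\alpha-2})$ at some point of any interval $[s+h,s+2h]$ with $s\ge 0$. Since the frame is radially parallel, it follows that
$$\sup|\mathrm{Rm}|\le C\big(h^{\alpha-2}+h\sup|\nabla\mathrm{Rm}|\big), \tag{14}$$
with $C$ independent of $t$ and $h$.

Now let $T'<T$, and let $S$ be the supremum of $r^2|\mathrm{Rm}|$ on $\mathbb R^4\times[0,T']$. If $S$ is large, there is $t\in[t_1,T']$ with $r(t)^2\sup|\mathrm{Rm}|(\cdot,t)\ge S/2$. Rescale parabolically so that $r(t)=1$. The interval $[t/2,t]$ then has length at least $t_1/(2+2t_1)$, and $|\mathrm{Rm}|\le2S$ on it. Shi's estimate gives $|\nabla\mathrm{Rm}|\le CS^{3/2}$ at its final time.

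Taking $h=\eta S^{-1/2}$ in (14), we get
$$S/2\le C\eta^{\alpha-2}S^{1-\alpha/2}+C\eta S .$$
For a small fixed $\eta$, this bounds $S$ independently of $T'$. Hence $T=\infty$. ∎

## 6. Proof of Theorem A

Rescale so that $m=1$. By Lemmas 5 and 6,
$$N\le C\,\Theta_\varepsilon^\delta\qquad\text{on }\{\Theta_\varepsilon\le1,\ t\ge t_1\}, \tag{15}$$
with $C$ and $\delta$ independent of $\varepsilon$.

*Long-time existence.* Since $\Theta_\varepsilon\le2b^2$, (15) gives $N\le Cb^{2\delta}$ where $b\le\frac12$ and $t\ge t_1$. Lemma 4(d) gives $\nu(1-u)\le u^{-\nu}-1\le K_1b^\nu$. So Lemma 7 applies with $r\equiv1$. Thus $T=\infty$ and the curvature is uniformly bounded. By Shi's estimates, so is each of its covariant derivatives for $t\ge1$.

*Subsequential limits.* Write each $g(t)$ in normal coordinates at $o$, so that $s$ is the Euclidean radius. Then $b$ and $c$ extend to odd functions of $s$ with derivative $1$ at $0$. They solve the Jacobi equations $b_{ss}=-k_{01}b$ and $c_{ss}=-k_{03}c$, whose coefficients have uniformly bounded derivatives of each order. So every sequence $t_i\to\infty$ has a subsequence along which $b$ and $c$ converge in $C^\infty_{\rm loc}(\mathbb R)$. By monotonicity, the limits are positive for $s>0$.

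The metrics then converge in $C^\infty_{\rm loc}(\mathbb R^4)$ to a metric $g_\infty$ of the form (1). To see this at $o$, write
$$g=g_{\rm Eucl}+\frac{b^2-s^2}{s^4}\,(s^4g_{S^3})+\frac{c^2-b^2}{s^4}\,(s^2\sigma_3)^2 .$$
The tensors in parentheses have polynomial coefficients, and the two fractions are smooth even functions of $s$ that converge smoothly.

*The limit is Taub–NUT.* On $\{s\le s_1\}$ we have $b\le\Lambda s_1$, so
$$\Theta_\varepsilon\le\Lambda^2s_1^2\Big(\varepsilon+\frac{R(\varepsilon)}{8t}\Big).$$
Let $t\to\infty$ and then $\varepsilon\to0$ in (15). This shows that $N\equiv0$ on $g_\infty$. Since $c_\infty\le1$, Lemma 1 shows that $g_\infty$ is a Taub–NUT metric.

*Its mass is $1$.* Lemma 4(d) passes to the limit, and $b_\infty\to\infty$ as $s\to\infty$. Hence $(\sup c_\infty)^{-\nu}\le K_A$ for every $A\ge1$. At $t=0$ we have $c\to1$ at infinity, while on any compact set $c^{-\nu}\le Ab^{-\nu}$ for large $A$. So $\limsup_{A\to\infty}K_A\le1$, and therefore $\sup c_\infty=1$.

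*Convergence of the flows.* The limit does not depend on the subsequence, so $g(t)\to g_\infty$ in normal coordinates as $t\to\infty$. In particular, $\mathrm{Ric}$ and all its covariant derivatives tend to zero at bounded distance from $o$.

Given $t_i\to\infty$, write $g(t_i+t)$ in the normal coordinates of $g(t_i)$. Distances change by bounded factors in bounded time. Integrating $\partial_tg=-2\,\mathrm{Ric}$ therefore shows that $g(t_i+t)\to g_\infty$ smoothly on compact subsets of $\mathbb R^4\times\mathbb R$. ∎

## 7. Ancient solutions and asymptotically flat data

### Proof of Theorem B

Rescale so that $c\le1$. We start the flow at an arbitrary time $t_0<-1$, take $t_1$ one unit later, and check that the constants in (15) do not depend on $t_0$.

The curvature bound is uniform by hypothesis. Lemma 4(b) with $t_0\to-\infty$ gives $p\le2$, so $\Lambda=3$. Hence $c\ge c_0$ on $\{b\ge2\}$, with $c_0$ independent of time.

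Since $\inf\varphi>0$, the hypothesis $bp\ge c\,\varphi(b/c)$ shows that $b\to\infty$ on each time slice. It also gives
$$bp\ge c_0\inf_{y\ge b}\varphi(y)\ \text{ on }\{b\ge2\},\qquad M\ge2up\ge2u^2\inf\varphi\ \text{ everywhere}.$$
So one function $R(\varepsilon)$ and one constant $\beta$ serve for every $t_0$ in Lemma 6.

Thus (15) holds with $t-t_0$ in place of $t$, and with $C,\delta$ independent of $t_0$ and $\varepsilon$. At a fixed point of space-time, $\Theta_\varepsilon\to\varepsilon b^2$ as $t_0\to-\infty$. Hence $N\le C(\varepsilon b^2)^\delta$ there for all small $\varepsilon$, and so $N\equiv0$. By Lemma 1 and the bound on $c$, every time slice is Taub–NUT. Since this metric is Ricci-flat, the flow is static. ∎

### Proof of Theorem C

We use a classical fact [Ha, Chapter XI, §9]. If $\int^\infty s|k(s)|\,ds<\infty$, then $y''+ky=0$ has solutions $y_0,y_1$ with $y_0\to1$, $y_0'\to0$, $y_1/s\to1$ and $y_1'\to1$.

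Apply this to $b$ and $c$ at $t=0$. Then $p$ and $c_s$ have finite limits, and $\lim c_s>0$ if $c$ is unbounded. In particular $b=O(s)$, so $b^2|\mathrm{Rm}|\to0$. By (3),
$$4-3u^2-p^2\to0,\qquad u^2-pq\to0. \tag{16}$$
The first limit gives $\lim p\ge1$. If $c$ is bounded, Theorem A applies. Its limit is not flat, so $t\sup|\mathrm{Rm}|\to\infty$. This proves part 1.

Suppose now that $c$ is unbounded. Then $u$ has a positive limit, and $q=c_s/u$ has the same limit as $p$. By (16) and $u\le1$, all of $u,p,q$ tend to $1$. So $M\to3$ at $t=0$, and by Lemma 4 we have $u\ge u_0>0$ and $p\le\Lambda<\infty$ for all time.

We next bound $M$ from below. By (7), the function $\Phi=Ke^{at}/b$ satisfies
$$\big(L-2(p-q)D\big)\Phi=(ab^2+4-2u^2-p^2-2pq)\,\Phi .$$
By Lemma 4(b), this is nonnegative on $\{b\ge1\}$ when $a$ is large. For large $K$, the inequality $M\ge2u_0^2-\Phi$ holds at $t=0$ and on $\{b=1\}$. By Lemmas 3 and 4(e), it holds on all of $\{b\ge1\}$.

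At time $t_1$ we have $M>0$ and $b\to\infty$, so $M\ge\beta$ at that time for some $\beta\in(0,2u_0^2]$. The same two lemmas give $M\ge\beta$ for all $t\ge t_1$. Hence $\mu\ge\min(u_0,\beta/2)$ for $t\ge t_1$.

Take $\Theta=\Theta_{0,2}$, which is at most $b^2/(1+t)$. Lemma 5 gives $N\le C\Theta^\delta$ on $W$. The function $U=-\log u$ is bounded, vanishes at $o$, and is $O(b^2)$ at time $t_1$. By (6) and (12),
$$L_0U=-4(1-u^2)\le-8u_0^2\,U,\qquad L_0\Theta^\delta\ge-\delta(8+4\Lambda^2)\Theta^\delta .$$
After decreasing $\delta$, the comparison in the proof of Lemma 5 gives $1-u\le U\le C\Theta^\delta$ on $W$.

Lemma 7 now applies with $r=\sqrt{1+t}$ and $\alpha=2\delta$. So $T=\infty$ and $|\mathrm{Rm}|\le C/(1+t)$. The limits constructed in Section 6 are therefore flat, with $b_\infty=c_\infty=s$, and convergence of the flows follows as it did there. ∎
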